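\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A convergent extension of the ERS approximation:\\
the Lyapunov exponent at all disorder strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ERS formula for the Lyapunov exponent has been proposed for disorder of any strength. We show that it can fail completely in a square well wire, and we replace it by a continued fraction built on a complex reference momentum. For a wide class of Markov potentials, the fraction converges to the Lyapunov exponent and the integrated density of states at every energy and every disorder strength. The class contains all finite-state wires and the exponentially correlated Gaussian potential. The $M$th approximant comes with a computable error bound, which is at most $Ce^{-c\sqrt M}$. Both spectral functions are consequently of Gevrey order 3 in the energy. Neither the exponent $1/2$ nor the order 3 can be improved.
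\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation in a one-dimensional random potential,
\begin{equation}
-\psi''+V(x)\psi=E\psi \qquad (\hbar^2/2m=1),
\label{schr}
\end{equation}
describes electrons in quantum wires, light in layered media and oscillators with a fluctuating frequency. Its solutions are generally localized \cite{Anderson,GMP}. The inverse localization length is the Lyapunov exponent $\lambda(E)$, and the number of levels below $E$ per unit length is the integrated density of states $N(E)$. These functions are known exactly only in special cases, such as white noise \cite{FL} and two-level telegraph noise \cite{BP,AK}.

Other potentials are treated by expansions around weak or rapidly varying disorder \cite{APW,IKM,Culver}. For Markov potentials there are also representations of $\lambda$ through the unknown distribution of the phase \cite{PF}. They were recently used to prove positivity and H\"older continuity for lattice models \cite{PS}. Lyapunov exponents of specific stochastic flows have been enclosed by computer-assisted proofs \cite{Breden}. The approximation of Eleuch, Rostovtsev and Scully (ERS) \cite{ERS} instead linearizes the Riccati equation. From it, Eleuch and Hilke obtained a formula for $\lambda$ that they proposed for all disorder strengths and applied to CdSe wires \cite{EH15,EH18,EH19}. Their evidence is numerical, and the formula has no error estimate.

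Here we obtain a formula that is proved to hold at all strengths, with an error bound and the sharp rate of convergence. We know of no earlier result of this kind for general Markov potentials. Several ingredients are classical. Hierarchies for the moments of a reflection amplitude go back to Berezinskii \cite{Ber}, and matrix continued fractions are a standard tool for stochastic equations \cite{Risken}. The new step is to take the reference momentum complex, in the spirit of complex scaling \cite{ABC}. This makes the hierarchy dissipative at every real energy, even in the presence of turning points. An energy argument of Saint-Venant type \cite{Toupin} then gives the rate.

Section II states and derives the formula. Section III applies it to a quantum wire, where the ERS formula fails, and to the energy dependence of localization.

\section{ERS continued fraction}

\subsection{The formula}

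Let $V(x)=v(X_x)$, where $X$ is a stationary measurable Markov process and $v$ is real and not almost surely constant. We write $\av{\cdot}$ for the disorder average. For functions of the state of $X$ we put $(f,h)=\av{\bar fh}$, $\|f\|^2=(f,f)$ and $f^\circ=f-\av f$. The transition semigroup $e^{-xS}$ is taken to be strongly continuous in this norm. With $\cE(f)=\re(f,Sf)$, we assume that there are $g>0$, $0\le\alpha<\pi/2$ and $K<\infty$ such that
\begin{equation}
\cE(f)\ge g\|f^\circ\|^2,\qquad
|\im(f,Sf)|\le \cE(f)\tan\alpha,\qquad
\|vf\|^2\le K^2\big(\|f\|^2+\cE(f)/g\big)
\label{hyp}
\end{equation}
on the domain of $S$. The first condition is a spectral gap and the second is a sector condition. The third holds for every bounded $v$. The inequalities extend to the closed form of $S$, so they also hold for the time-reversed generator $S^*$ \cite{Kato}. Nothing is assumed to be small. Three families of examples follow.

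(i) Any irreducible chain with finitely many states satisfies \eqref{hyp}. Indeed, $(f,Sf)$ depends only on $f^\circ$, and $\cE$ is positive definite on this finite-dimensional space.

(ii) Any reversible process with a gap satisfies \eqref{hyp}, with $\alpha=0$, when $v$ is bounded. This includes the Brownian potentials of Ref.~\cite{GMP}, with no smoothness required of $v$.

(iii) The centered Gaussian potential with $\av{V(0)V(x)}=v_0^2e^{-g|x|}$ satisfies \eqref{hyp} with $\alpha=0$ and $K=2v_0$. This follows from $\|\xi f\|^2\le2\|f\|^2+4\|f'\|^2$ for a standard normal variable $\xi$.

Let $z=E+i\eta$ with $\eta\ge0$. Choose any reference momentum $k\neq0$ with $0<\arg k<\pi/2-\alpha$, and set
\begin{equation}
b=\im k^2>0,\qquad W=k^2-z+v .
\end{equation}
For $M\ge1$, solve the linear system
\begin{equation}
W(u_{n-1}+u_{n+1})+\Big(4k^2-2W+\frac{2ik}{n}S\Big)u_n=0,
\quad 1\le n\le M,\qquad u_0=1,\quad u_{M+1}=0,
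\label{sys}
\end{equation}
and define
\begin{equation}
w_M(z)=ik+\frac{\av{W(1-u_1)}}{2ik}.
\label{wM}
\end{equation}
For bounded $v$, elimination gives $u_n=-G_nWu_{n-1}$ with the continued fraction
\begin{equation}
G_n=\Big(4k^2-2W+\frac{2ik}{n}S-WG_{n+1}W\Big)^{-1},\qquad G_{M+1}=0 .
\label{cf}
\end{equation}
Let $\tilde u$ solve \eqref{sys} with $S^*$ in place of $S$, so that $\tilde u=u$ for a reversible process. We call a real energy $E$ \emph{regular} if $v$ is bounded and one of the following holds: $E$ lies outside $[\operatorname{ess\,inf}v,\operatorname{ess\,sup}v]$, or $S$ is bounded and $E$ lies outside the essential range of $v$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume \eqref{hyp} and let $w(E)=-\lambda(E)+i\pi N(E)$. For every real $E$ and every $M\ge1$, the system \eqref{sys} has a unique solution, and}
\begin{equation}
|w(E)-w_M(E)|\;\le\;\frac{(M+1)\,\|Wu_M\|\,\|W\tilde u_M\|}{2|k|\,b}\;\le\;Ce^{-c\sqrt M}.
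\label{main}
\end{equation}
\emph{The constants $C,c>0$ are uniform for $E$ in bounded sets. At a regular energy the last bound can be replaced by $Ce^{-cM}$.}
\medskip

The middle expression contains no unknown constant, so every evaluation of $w_M$ supplies its own error bar. For a chain with $J$ states, an accuracy $\epsilon$ costs $O(J^3\log^2(1/\epsilon))$ arithmetic operations.

The construction also applies to an arbitrary stationary potential, at the price of a second limit. Take $X_x$ to be the whole realization shifted by $x$. Then $S=-d/dx$ is skew-adjoint and $\cE=0$.

\medskip\noindent\textbf{Proposition 2.} \emph{Let $V$ be any bounded stationary ergodic potential, and take $k>0$ real. Then $w_M(z)$ converges for every $\eta>0$. Its distance from the limit is bounded by the middle expression in \eqref{main}, with $\eta$ in place of $b$. For every real $E$,}
\[
-\lambda(E)+i\pi N(E)=\lim_{\eta\downarrow0}\,\lim_{M\to\infty}w_M(E+i\eta).
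\]

To see the relation with ERS, take $k$ real and $\eta>0$. The first approximant is then
\begin{equation}
w_1=ik+\frac{\av W}{2ik}-\frac1{4k^2}\int_0^\infty
\Big\langle W(0)\,e^{2i\int_0^y(k-W/2k)}\,W(y)\Big\rangle dy .
\end{equation}
This is a two-point correlator dressed by a phase, as in the ERS formula, with the classical momentum $\sqrt{k^2-W}$ expanded to first order. For $\av V=0$ and $k^2=E$, dropping $W$ from the phase and letting $\eta\downarrow0$ gives the Born approximation. The higher approximants restore the nonlinear term of the Riccati equation.

\subsection{Error bound}

This subsection covers the settings of both Theorem 1 and Proposition 2. In each case $b+\eta>0$ and
\[
\im\big[2ik(f,Sf)\big]\ge\beta\,\cE(f).
\]
In the first case $\beta=2|k|\cos(\alpha+\arg k)/\cos\alpha>0$, and in the second both sides vanish. Put $s_n=u_n+u_{n+1}$ and $d_n=u_n-u_{n+1}$. The left side of \eqref{sys} has the two equivalent forms
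\begin{align}
&k^2(s_{n-1}+s_n)+(z-v)(d_n-d_{n-1})+\frac{2ik}nSu_n
\label{form1}\\
={}&W(s_{n-1}+s_n)+4(z-v)u_n+\frac{2ik}nSu_n .
\label{form2}
\end{align}
Let $A_M$ be the operator on $(u_1,\dots,u_M)$ defined by these expressions with $u_0=u_{M+1}=0$. Then \eqref{sys} reads $(A_Mu)_n=-W\delta_{n1}$.

Summation by parts in \eqref{form1} gives
\begin{equation}
\im\sum_{n=1}^M\big(u_n,(A_Mu)_n\big)\ge D(u):=
\sum_{n=0}^M\big(b\|s_n\|^2+\eta\|d_n\|^2\big)+\beta\sum_{n=1}^M\frac{\cE(u_n)}n .
\label{diss}
\end{equation}
The potential has dropped out because it is real. When $u_0=0$, the function $u_n$ is a signed sum of $s_0,\dots,s_{n-1}$, and also of $d_0,\dots,d_{n-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|u_n\|^2\le \frac{n\,D(u)}{b+\eta}.
\label{hardy}
\end{equation}

The operator $kS$ is maximal accretive. The remaining part of $-iA_M$ is accretive, and it has relative bound zero because $v$ is bounded or satisfies \eqref{hyp}. Hence $-iA_M$ is maximal accretive \cite{Kato}. By \eqref{diss} and \eqref{hardy} it is strictly accretive, so it is invertible, with
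\begin{equation}
\|A_M^{-1}\|\le\frac{M^2}{b+\eta},\qquad
\|(A_M^{-1})_{nn}\|\le\frac n{b+\eta}.
\label{inv}
\end{equation}
The same argument applies to the blocks inverted in \eqref{cf}.

Now let $u'$ be any sequence with $u'_0=1$ that obeys the equations in \eqref{sys} for $n\le M$, with no condition on $u'_{M+1}$. The first $M$ components of $u'-u$ satisfy $[A_M(u'-u)]_n=-Wu'_{M+1}\delta_{nM}$. The transpose of $A_M$ with respect to the bilinear form $\sum_n\av{f_nh_n}$ is obtained by replacing $S$ with $S^*$. Pairing with $\tilde u$ therefore gives
\begin{equation}
\av{W(u'_1-u_1)}=\av{\tilde u_MWu'_{M+1}}.
\label{green}
\end{equation}
Take for $u'$ the solution of order $M'>M$, and extend $u$ by zero. Then $[A_{M'}(u'-u)]_n=-Wu_M\delta_{n,M+1}$, and \eqref{inv} gives $\|u'_{M+1}\|\le(M+1)\|Wu_M\|/(b+\eta)$. With \eqref{wM} and \eqref{green}, we obtain
\begin{equation}
|w_{M'}-w_M|\le\frac{(M+1)\|Wu_M\|\,\|W\tilde u_M\|}{2|k|(b+\eta)}
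\qquad\text{for all }M'>M.
\label{cert}
\end{equation}

\subsection{Rate of convergence}

We now assume \eqref{hyp}. The gap controls $u_n^\circ$ but not the mean $\av{u_n}$. The mean is controlled by the randomness of the potential, through
\[
c_0=\int_0^\infty\av{V^\circ(0)V^\circ(y)}\,dy .
\]
Apart from the statements about regular energies, the constants below depend only on $g,\alpha,K,k$, an upper bound on $|z|$ and a lower bound on $c_0$.

\medskip\noindent\textbf{Lemma 3.} \emph{If the expression \eqref{form2} equals $F$, then}
\begin{equation}
\|u_n\|^2+\|Wu_n\|^2\le C\big(\|s_{n-1}\|^2+\|s_n\|^2+\cE(u_n)+\|F\|^2\big).
\label{local}
\end{equation}
\emph{If $z=E$ is regular, $\cE(u_n)$ may be replaced by $\cE(u_n)/n$.}

\medskip\noindent\emph{Proof.} Let $h=\int_0^\infty e^{-yS^*}v^\circ dy$. This function is real, has mean zero and solves $S^*h=v^\circ$. Thus
\[
c_0=(h,v^\circ)=\cE(h)\ge g\|h\|^2>0 .
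\]
By \eqref{hyp} we have $\|v\|\le K$, $\|h\|\le K/g$ and $\|vh\|\le\sqrt2K^2/g$. Take the inner product of \eqref{form2} with $h$. Since $(h,z-v)=-c_0$ and $(h,Su_n)=(v^\circ,u_n^\circ)$, the result is
\[
4c_0\av{u_n}=\big(h,W(s_{n-1}+s_n)-F\big)+4\big(h,(z-v)u_n^\circ\big)+\frac{2ik}n(v^\circ,u_n^\circ).
\]
Move $W$ and $z-v$ onto $h$, and use $\|u_n^\circ\|^2\le\cE(u_n)/g$. This bounds $\|u_n\|^2$ as claimed. The third condition in \eqref{hyp} then bounds $\|Wu_n\|^2$.

At a regular energy $W$ is bounded and $|E-v|$ is bounded below. If $E-v$ has a fixed sign, take the inner product of \eqref{form2} with $u_n$ and use $|(u_n,Su_n)|\le\cE(u_n)/\cos\alpha$. If $S$ is bounded, solve \eqref{form2} for $(E-v)u_n$ and use $\|Su_n\|^2\le\|S\|^2\cE(u_n)/g$. Both cases give the improved bound. $\square$
\medskip

Return to the solution of \eqref{sys}, with $u_0=1$. Pair \eqref{form1} with $u_n$ and sum over $n>j$. For $0\le j\le M$ this gives
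\begin{align}
\sum_{n=j}^M\big[k^2\|s_n\|^2+(d_n,(z-v)d_n)\big]
+2ik\sum_{n=j+1}^M\frac{(u_n,Su_n)}n
&=\big(u_j,k^2s_j+(z-v)d_j\big)\nonumber\\
&=(u_j,Ws_j)+2\big(u_j,(z-v)u_j\big).
\label{flux}
\end{align}
Define the dissipation in the tail by
\[
T_j=\sum_{n=j}^M\big(b\|s_n\|^2+\eta\|d_n\|^2\big)+\beta\sum_{n=j+1}^M\frac{\cE(u_n)}n,
\qquad T_{M+1}=0 .
\]
The imaginary part of \eqref{flux} yields
\begin{equation}
T_j\le\|Wu_j\|\,\|s_j\|+2\eta\|u_j\|^2 .
\label{tail}
\end{equation}
For $j=0$ we use $\|s_0\|^2\le T_0/b$ and find $T_0\le\|W\|^2/b+4\eta$. For $1\le j\le M$, let
\[
\Delta_j=T_{j-1}-T_{j+1}\ge b\big(\|s_{j-1}\|^2+\|s_j\|^2\big)+\eta\|d_j\|^2+\beta\,\cE(u_j)/j .
\]
Then $\|s_j\|^2\le\Delta_j/b$, and Lemma 3 gives $\|Wu_j\|^2\le Cj\Delta_j$. Moreover, $2\eta\|u_j\|^2\le\eta(\|s_j\|^2+\|d_j\|^2)\le C\Delta_j$. Inserting these bounds in \eqref{tail}, we find $T_{j+1}\le T_j\le C\sqrt j\,\Delta_j$, that is,
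\begin{equation}
T_{j+1}\le\Big(1+\frac1{C\sqrt j}\Big)^{-1}T_{j-1}.
\label{step}
\end{equation}
Iteration gives $T_j\le Ce^{-c\sqrt j}$, uniformly in $M$. Hence
\[
\|Wu_M\|^2\le CMT_{M-1}\le CMe^{-c\sqrt M},
\]
and the same holds for $\tilde u$. After a change of constants, the right side of \eqref{cert} is at most $Ce^{-c\sqrt M}$. At a regular energy $\|Wu_j\|^2\le C\Delta_j$, so the factor $\sqrt j$ is absent from \eqref{step} and the decay is exponential.

It follows that $w_M$ converges locally uniformly on the closed half-plane $\eta\ge0$ to a continuous function $w_\infty$. Letting $M'\to\infty$ in \eqref{cert} proves \eqref{main} with $w_\infty$ in place of $w$.

\subsection{Identification of the limit}

Let $\Phi_L(z)$ be the transfer matrix over $[0,L]$, and let $\lambda(z)=\lim_L\av{\log\|\Phi_L(z)\|}/L$. This limit is also the infimum over $L$. It is subharmonic on $\mathbb C$, being the decreasing limit of continuous subharmonic functions along $L=2^j$ \cite{CS}.

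For $\eta>0$, let $\psi$ be the solution that is square integrable at $+\infty$, and put $m=\psi'/\psi$. Then $\im m>0$ and $m'=V-z-m^2$. We use the following standard facts for bounded ergodic potentials \cite{JM,Kotani,CS,PF}. The function $w(z)=\av m$ is analytic for $\eta>0$, it satisfies $\re w(z)=-\lambda(z)$, and it tends to $-\lambda(E)+i\pi N(E)$ as $\eta\downarrow0$, for every real $E$.

\medskip\noindent\emph{Bounded potentials.} We first take $z=2i\tau^2$ with $\tau>0$ and $\tau^2>\|v\|_\infty$. Put $\zeta=(1+i)\tau$ and $m=i\zeta+\mu$. The Riccati equation is solved by a fixed point of
\[
\mu(x)=-\int_x^\infty e^{2i\zeta(y-x)}\big(V(y)-\mu(y)^2\big)\,dy .
\]
This map is a contraction of the ball $\|\mu\|_\infty\le\|v\|_\infty/\tau$, whose radius is less than $\tau$. The resulting $m$ stays in a compact subset of the open second quadrant, so it belongs to the decaying solution. Since $ik$ lies in the closed second quadrant, the reflection amplitude
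\[
r=\frac{m-ik}{m+ik}
\]
satisfies $|r|\le\rho$ for some nonrandom $\rho<1$. Direct differentiation gives
\begin{equation}
2ik\,r'=4k^2r+W(1-r)^2,\qquad
[\log(m+ik)]'=\frac{W(1-r)}{2ik}-m+ik .
\label{ric}
\end{equation}

Set $U_n=\av{r(0)^n\,|\,X_0}$. The variable $r(x)$ depends only on the potential to the right of $x$. The Markov property therefore gives $\av{r(x)^n\,|\,X_0}=e^{-xS}U_n$. Multiply the first equation in \eqref{ric} by $nr^{n-1}$, integrate over $[0,x]$ and condition on $X_0$. We obtain
\[
e^{-xS}U_n-U_n=\frac n{2ik}\int_0^xe^{-yS}\big[W(U_{n-1}+U_{n+1})+(4k^2-2W)U_n\big]dy .
\]
Thus $U_n$ is in the domain of $S$, and $U$ obeys the equations in \eqref{sys} for all $n\ge1$.

The process $\log(m+ik)$ is bounded and stationary, so its derivative has mean zero. The second equation in \eqref{ric} then gives $w=ik+\av{W(1-U_1)}/(2ik)$. By \eqref{green} and \eqref{inv},
\[
|w-w_M|=\frac{|\av{\tilde u_MWU_{M+1}}|}{2|k|}\le CM^2\rho^{M+1}\longrightarrow0 .
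\]
The functions $w_M$ are analytic for $\eta>0$, and they are locally bounded there uniformly in $M$ by the second bound in \eqref{inv}. Vitali's theorem extends the convergence $w_M\to w$ from the ray $z=2i\tau^2$ to all $\eta>0$. Together with \eqref{cert}, this proves Proposition 2. Under \eqref{hyp}, the continuity of $w_\infty$ up to $\eta=0$ proves Theorem 1 for bounded $v$.

\medskip\noindent\emph{Unbounded potentials.} Let $v^R$ be $v$ clipped to $[-R,R]$. It satisfies \eqref{hyp} with the same $K$, and its value of $c_0$ converges to that of $v$. The estimates of Sec.~II\,C are therefore uniform for large $R$. For fixed $M$ we have $(v^R-v)u_n\to0$ in norm, so \eqref{inv} gives $w_M^R\to w_M$. Hence $w^R\to w_\infty$ for $\eta\ge0$.

Let $\vartheta$ be the Pr\"ufer angle at a real energy, with $\vartheta(0)=0$. Sturm's oscillation theorem gives $|N-\av{\vartheta(L)}/\pi L|\le1/L$ for both $v$ and $v^R$. At fixed $L$, the average $\av{\vartheta^R(L)}$ converges to $\av{\vartheta(L)}$ by dominated convergence. Thus $N^R\to N$, and $\im w_\infty(E)=\pi N(E)$.

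For $\eta>0$, the infimum formula gives $\limsup\lambda^R(z)\le\lambda(z)$. For the opposite inequality, note first that the equation is almost surely in the limit point case. Indeed, $\int|V|$ is bounded on infinitely many disjoint unit intervals, and on each of them two solutions with unit Wronskian have a total $L^2$ mass bounded below. The Weyl discs for each finite interval converge as $R\to\infty$, so $m^R\to m$ almost surely.

Next, the Riccati equation gives $[\log(|\psi|^2\im m)]'=-\eta/\im m$. Since $m$ is stationary, $|\psi|^2\im m$ is comparable to $|\psi|^2+|\psi'|^2$ along a sequence $x\to\infty$. The theorems of Birkhoff and Oseledets then yield Kotani's identity $2\lambda(z)=\eta\av{1/\im m}$ \cite{Kotani}, for $v$ as well as for $v^R$. Fatou's lemma gives $\liminf\lambda^R(z)\ge\lambda(z)$.

We conclude that $\lambda(z)=-\re w_\infty(z)$ for $\eta>0$. Finally, $\lambda(\bar z)=\lambda(z)$, and a subharmonic function is the limit of its averages over shrinking discs. Since $w_\infty$ is continuous, the equality extends to every real $E$. This completes the proof of Theorem 1. $\square$

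\section{Localization in a random medium}

\subsection{Application to a random quantum wire}

In the CdSe wire of Ref.~\cite{EH18}, the potential alternates between $0$ and $V_0=144$ meV. The number of monolayers in a segment is geometrically distributed with mean $\bar n=2.5$.

With $p=\sqrt{E-V}$ and $\theta'=p$, the ERS wave is $\exp(i\int f)$, where
\[
f(x)=p(x)-\int_{x_0}^xp'(y)\,e^{2i(\theta(y)-\theta(x))}\,dy .
\]
The ERS exponent is $\im\av f$ \cite{EH18,EH19}. Differentiation gives $f'=2ip(p-f)$. At the top of the barriers, $E=V_0$, the momentum takes only the values $0$ and $\sqrt{V_0}$. If the wave starts in a well, the solution is then $f\equiv\sqrt{V_0}$. The ERS approximation thus predicts an undamped plane wave and $\lambda=0$ at this energy, for every two-level wire.

To apply Theorem 1, divide each monolayer of mean thickness $a$ into $Q$ exponential stages of rate $Q/a$. After the last stage, let the crystal structure change with probability $1/\bar n$. This is an irreducible chain with $2Q$ states. It has exactly the geometric stacking law, while the thickness of a monolayer has relative fluctuation $Q^{-1/2}$. Equation \eqref{main} holds for every $Q$, below and above the barriers. Perfectly rigid monolayers do not satisfy \eqref{hyp}. They are covered by Proposition 2, without a rate at real energy.

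For $Q=1$ the segments are exponential with rate $\nu=1/(\bar na)$, and the method can be illustrated by hand. Take $E=V_0=6$ and $\nu=4$. The ratio $\nu/\sqrt{V_0}\simeq1.6$ is close to that of CdSe with $a\simeq0.35$ nm. Write $v=3+3\sigma$ with $\sigma=\pm1$, so that $S\sigma=8\sigma$, and choose $k=2+i$. Then $b=4$, $W=4i+3\sigma$ and $|W|=5$. For $M=2$ the solution of \eqref{sys} is, to four decimals,
\begin{align*}
u_1&=-0.1342-0.1823\,i+(-0.0229+0.0980\,i)\,\sigma,\\
u_2&=-0.0213+0.0235\,i+(0.0361-0.0218\,i)\,\sigma,
\end{align*}
as can be checked by substitution. Hence $w_2\simeq-0.0854+1.7078\,i$ and $\|u_2\|^2<0.0028$. The error in \eqref{main} is at most $75\|u_2\|^2/(8\sqrt5)<0.012$, and so
\begin{equation}
0.073<\lambda<0.098 .
\end{equation}
The ERS formula gives zero for this wire, so it is not valid at all disorder strengths.

\subsection{Energy dependence and optimality}

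The rate in \eqref{main} is tied to the smoothness of the localization length and of the density of states. A function is of Gevrey order $s$ if its $j$th derivative is locally bounded by $C^{j+1}(j!)^s$.

\medskip\noindent\textbf{Theorem 4.} \emph{Under \eqref{hyp}, $\lambda$ and $N$ are of Gevrey order 3 on the whole real axis, and they are analytic near every regular energy. For the two-level wire with exponential segments, $N$ is of no smaller Gevrey order near $E=0$. For this wire, no bound $|w-w_M|\le Ce^{-cM^\gamma}$ with $\gamma>1/2$ holds uniformly near $E=0$.}

\medskip\noindent\emph{Proof.} Let $A_Mu=F$ at a real energy $E$. Sum \eqref{local} over $n$ and use \eqref{diss}. In the norm of $M$-component sequences, this gives
\[
\|u\|^2\le C\big(M\|u\|\,\|F\|+\|F\|^2\big).
\]
Thus $\|A_M^{-1}\|\le CM$. Since $\|\partial_zA_M\|\le4$, a Neumann series shows that $w_M$ and $w_{M+1}$ are analytic and $O(M)$ on the disc $|z-E|\le\epsilon_M=c_1/M$. Here $c_1>0$ is locally uniform in $E$.

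At a regular energy the factor $M$ is absent. The $w_M$ are then analytic and uniformly bounded on a fixed disc, and their limit is analytic by Vitali's theorem.

In general, suppose that $|w-w_M|\le Ce^{-cM^\gamma}$ on a real interval, with $0<\gamma\le1$. Let $E$ lie in a smaller interval, and put $f_M=w_{M+1}-w_M$. In either half of the disc, the real diameter has harmonic measure greater than $1/3$ at all points with $|z-E|\le\epsilon_M/2$. Subharmonicity of $\log|f_M|$ gives $|f_M|\le CMe^{-cM^\gamma/3}$ at these points, for large $M$. By Cauchy's estimate,
\[
\sum_M|f_M^{(j)}(E)|\le j!\sum_M(CM)^{j+1}e^{-cM^\gamma/3}\le C_1^{j+1}(j!)^{1+1/\gamma}.
\]
So $w$ is of Gevrey order $1+1/\gamma$. Theorem 1 provides $\gamma=1/2$, which proves the first statement.

For the two-level wire, $N(E)=0$ for $E\le0$. If $N$ were of order $1+1/\gamma$ near zero, Taylor's formula would give
\[
N(E)\le\inf_jC^{j+1}(j!)^{1/\gamma}E^j\le C'e^{-c'E^{-\gamma}}
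\]
for small $E>0$. On the other hand, we can use Lifshitz's argument \cite{Lif}. Cut the wire into cells of length $\ell=\pi/\sqrt E$ with Dirichlet conditions, which can only raise the levels. With probability $e^{-\nu\ell}/2$ a cell contains no barrier, and it then has a level at $E$. Hence
\[
N(E)\ge\frac{\sqrt E}{2\pi}\,e^{-\pi\nu/\sqrt E}.
\]
The two bounds are incompatible if $\gamma>1/2$. This proves both optimality statements. $\square$

\section{Conclusion}

The ERS formula can miss localization entirely at strong disorder. The continued fraction \eqref{cf} starts from a correlator of the same type and converges to the exact $\lambda$ and $N$. For Markov potentials satisfying \eqref{hyp} it does so at every real energy and every strength, with a computable error and a sharp rate. It also shows that $\lambda$ and $N$ are of Gevrey order 3, even when the potential is discontinuous or unbounded.

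For other bounded stationary potentials, including rigid monolayers, we have proved the formula only as a double limit. A rate at real energy for these potentials is not obtained here, nor are speckle potentials and Gaussian potentials with smooth paths covered.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{GMP} I. Ya. Goldsheid, S. A. Molchanov and L. A. Pastur, Funct. Anal. Appl. \textbf{11}, 1 (1977).
\bibitem{FL} H. L. Frisch and S. P. Lloyd, Phys. Rev. \textbf{120}, 1175 (1960); B. I. Halperin, Phys. Rev. \textbf{139}, A104 (1965).
\bibitem{BP} M. M. Benderskii and L. A. Pastur, Math. USSR-Sb. \textbf{11}, 245 (1970).
\bibitem{AK} L. Arnold and P. Kloeden, SIAM J. Appl. Math. \textbf{49}, 1242 (1989).
\bibitem{APW} L. Arnold, G. Papanicolaou and V. Wihstutz, SIAM J. Appl. Math. \textbf{46}, 427 (1986).
\bibitem{IKM} F. M. Izrailev, A. A. Krokhin and N. M. Makarov, Phys. Rep. \textbf{512}, 125 (2012).
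\bibitem{Culver} A. B. Culver, P. Sathe and R. Roy, arXiv:2211.13368.
\bibitem{PF} L. Pastur and A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators} (Springer, 1992).
\bibitem{PS} L. Pastur and M. Shamis, arXiv:2612.35773.
\bibitem{Breden} M. Breden, H. Chu, J. S. W. Lamb and M. Rasmussen, arXiv:2411.07064.
\bibitem{ERS} H. Eleuch, Y. V. Rostovtsev and M. O. Scully, EPL \textbf{89}, 50004 (2010).
\bibitem{EH15} H. Eleuch and M. Hilke, New J. Phys. \textbf{17}, 083061 (2015).
\bibitem{EH18} H. Eleuch and M. Hilke, Results Phys. \textbf{11}, 1044 (2018), arXiv:1810.11682.
\bibitem{EH19} H. Eleuch and M. Hilke, arXiv:1910.10269.
\bibitem{Ber} V. L. Berezinskii, Sov. Phys. JETP \textbf{38}, 620 (1974); see also K. Kim, Phys. Rev. B \textbf{58}, 6153 (1998).
\bibitem{Risken} H. Risken, \emph{The Fokker--Planck Equation}, 2nd ed. (Springer, 1989).
\bibitem{ABC} J. Aguilar and J. M. Combes, Commun. Math. Phys. \textbf{22}, 269 (1971); E. Balslev and J. M. Combes, \emph{ibid.} \textbf{22}, 280 (1971).
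\bibitem{Toupin} R. A. Toupin, Arch. Ration. Mech. Anal. \textbf{18}, 83 (1965).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chaps. V, VI and IX; A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations} (Springer, 1983), Sec. 3.3.
\bibitem{CS} W. Craig and B. Simon, Duke Math. J. \textbf{50}, 551 (1983).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{Kotani} S. Kotani, in \emph{Stochastic Analysis}, edited by K. It\^o (North-Holland, 1984), p. 225.
\bibitem{Lif} I. M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964).
\end{thebibliography}

\end{document}
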